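\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{somefacts}[theorem]{Some facts}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{questionn}{Question}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\lnd}{\operatorname{\mbox{\sc lnd}}}
\newcommand{\klnd}{\operatorname{\mbox{\sc klnd}}}
\newcommand{\Dan}{\mathfrak{D}}
\newcommand{\Pure}{\mathfrak{P}}
\newcommand{\Comp}{\mathbb{C}}
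\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Factorial threefolds with two additive group actions]
{Factorial threefolds \\ with two additive group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth factorial affine threefolds $\Spec B$ with constant units
whose third cohomology has no part of weight $4$. All smooth contractible
affine threefolds are of this kind. We prove the following:
{\it If $B$ has two nonzero locally nilpotent derivations with different
kernels, then the kernel of every locally nilpotent derivation of $B$ contains
a function $t$ whose generic fibre is a surface $XY=\phi(Z)$ over $\bk(t)$.}
Whether a second kernel exists can therefore be read from a single derivation.
\end{abstract}

\maketitle

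\section{Introduction}

Let $\bk$ be a field of characteristic zero. We start with the usual notations.

\begin{definition}
For a $\bk$-domain $B$, write $\lnd(B)$ for the set of its locally nilpotent
derivations and $\klnd(B)$ for the set of kernels of the nonzero ones.
The \textit{Makar-Limanov invariant} $\ML(B)$ is the ring of elements
annihilated by all of $\lnd(B)$.
For a field $K$ of characteristic zero, $\Dan(K)$ denotes the class of
$K$-algebras of the form $K[X,Y,Z]/(XY-\phi(Z))$ with $\deg\phi\ge1$.
\end{definition}

Building on work of Bandman and Makar-Limanov \cite{BML}, Daigle showed that a
smooth factorial affine surface over $K$ with trivial Makar-Limanov invariant
belongs to $\Dan(K)$ \cite[3.8]{Dai08}.
This describes a pair of $G_a$-actions on a smooth factorial threefold
\emph{provided that the two actions have a nonconstant invariant in common}.
In that case the threefold is fibred by surfaces $XY=\phi(Z)$, and one passes
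from one action to the other by local slice constructions
(\cite[4.4]{Dai08}; see \cite{Dai07} for $\bk^{[3]}$).
Two $G_a$-actions usually have no common invariant, and so one asks:

\begin{questionn}
\it Let $B$ be a smooth factorial affine domain of dimension $3$ such that
$\klnd(B)$ has more than one element. Does every $A\in\klnd(B)$ contain
an element $t$ whose generic fibre belongs to $\Dan(\bk(t))$?
\end{questionn}

As far as we know, this is not answered in the literature even for
$B=\bk^{[3]}$. There it is the first step in Freudenburg's problem \cite{Fre97}
of reaching all locally nilpotent derivations by local slice constructions
(see \cite{Dai04}, \cite{DK}, \cite{DG} for later work).
In full generality the answer is negative (Example~\ref{ex:SL2}).
We show that a counterexample needs cohomology of weight $4$ in degree $3$.

\begin{definition}\label{def:P}
A $\Comp$-algebra $B$ \textit{satisfies} (P) if it is a smooth affine UFD of
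dimension $3$ with $B^*=\Comp^*$ and
$$
\gr^W_4H^3(\Spec B;\Rat)=0,
$$
where $W$ is Deligne's weight filtration \cite{Del}.
Let $\Pure(\bk)$ be the class of algebras $\bk\otimes_{\bk_0}B_0$, where
$\bk_0$ is a finitely generated subfield of $\bk$ and $B_0$ is a
$\bk_0$-algebra such that $\Comp\otimes_{\bk_0}B_0$ satisfies (P) for some
embedding of $\bk_0$ in $\Comp$.
\end{definition}

Of course $\bk^{[3]}\in\Pure(\bk)$. Every smooth contractible affine threefold
is factorial with constant units \cite{Fuj}, and hence satisfies (P).
The third Betti number may also be large. For instance, if $f=0$ is a smooth
plane curve $C$ with one place at infinity, then the hypersurface $xy=f(z,w)$
has $H^3\cong H^1(C)(-1)$, which is pure of weight $3$.

\begin{theorem}\label{main}
For $B\in\Pure(\bk)$ and $A\in\klnd(B)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ML(B)\neq A$;
\item[(b)] $\bk(t)\otimes_{\bk[t]}B\in\Dan(\bk(t))$ for some
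$t\in A\setminus\bk$;
\item[(c)] there exist $t,x$ with $A=\bk[t,x]$, a derivation $D\in\lnd(B)$ with
kernel $A$, and $r\in B$, such that $Dr$ is a nonzero element of $A$ of degree
at most one in $x$.
\end{enumerate}
\end{theorem}

Condition (a) involves all locally nilpotent derivations of $B$, whereas (c)
involves only those with kernel $A$.

Section~2 determines, up to integral closure, the graded ring of $B$ for the
filtration defined by a locally nilpotent derivation. This is the only place
where cohomology is used. Section~3 proves the hard implication over $\Comp$.
Section~4 passes to arbitrary fields and draws consequences.
For instance, every kernel in $\bk^{[3]}$ admits a local slice construction,
and $\ML(B)$ is governed by the functions $t$ occurring in (b).
We do not prove that all kernels are connected by local slice constructions,
and we do not characterize $\bk^{[3]}$ within $\Pure(\bk)$.

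Several of our tools are borrowed. Passing to the leading part of a derivation
is the method of Makar-Limanov \cite{ML} and of Kaliman and Makar-Limanov
\cite{KML}. The filtration defined by a derivation is studied in
\cite{FreBook}. The use of the topology of a threefold to control the fibres of
a $G_a$-quotient comes from Bonnet \cite{Bon}, Kaliman \cite{Kal} and
Kaliman--Saveliev \cite{KS}; see also \cite{GKMMR}.
The relation between a derivation and the volume form is a version of the
Jacobian formula of \cite{Dai97}.

\begin{conventions}
Rings are commutative with $1$. We write $A^*$ for the unit group of $A$ and
$A^{[n]}$ for a polynomial ring in $n$ variables over $A$.
Cohomology of complex varieties has rational coefficients.
The degree of a rational function in one variable is the degree of its
numerator minus that of its denominator.
\end{conventions}

\section{Leading terms}

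\begin{somefacts}\label{facts}
Let $B$ be a $\bk$-domain, $0\ne D\in\lnd(B)$ and $A=\ker D$.
The following can be found in \cite{FreBook}.
\begin{enumerate}
\item[(a)] $A$ is factorially closed in $B$, hence algebraically closed in $B$,
and $A^*=B^*$. If $B$ is a UFD then so is $A$, and prime elements of $A$ are
prime in $B$. If $b\in B$ divides $Db$ then $Db=0$.

\item[(b)] There exist \textit{local slices}, that is, elements $r\in B$ with
$p=Dr\in A\setminus\{0\}$. For any of them, $B[1/p]=A[1/p][r]=A[1/p]^{[1]}$.
The degree of $b\in B$ as a polynomial in $r$ does not depend on the choice of
$r$, and is denoted $\deg_Db$.

\item[(c)] If $B$ is noetherian then $D=aD_0$, where $a\in A$ and
$D_0\in\lnd(B)$ is \textit{irreducible}: no nonunit divides all values of
$D_0$.

\item[(d)] (Zariski) If $B$ is normal and affine, and
$\bk\subseteq L\subseteq\Frac B$ is a field with $\trdeg_\bk L\le2$, then
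$L\cap B$ is affine over $\bk$.
\end{enumerate}
\end{somefacts}

Put $B_n=\ker D^{n+1}$ and $\gr_DB=\bigoplus_{n\ge0}B_n/B_{n-1}$.
This is a graded domain with $A$ in degree zero.
Any local slice $r$ identifies it with the subring $\bigoplus_n G_nr^n$ of
$A[1/p][r]$ spanned by the leading terms of the elements of $B$.
Each $G_n$ is an $A$-submodule of $A[1/p]$ containing $1$.

\begin{theorem}\label{graded}
Suppose that $B$ satisfies {\rm(P)}, and let $0\neq D\in\lnd(B)$ and
$A=\ker D$. There is a homogeneous element $U\in\gr_DB$ of some degree $M>0$
such that
$$
h^M\in A\,U^n\quad\text{for every homogeneous $h\in\gr_DB$ of degree $n$.}
$$
\end{theorem}

The proof requires two lemmas on the fibres of the quotient morphism.

\begin{notation}\label{not}
Let $B$ be a smooth affine UFD of dimension $3$ over $\Comp$, and let
$D\in\lnd(B)$ be irreducible with kernel $A$.
Put $X=\Spec B$ and $Y=\Spec A$, and let $\pi:X\to Y$ be the quotient morphism.
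By \ref{facts}, $Y$ is a factorial affine surface.

Every nonempty fibre of $\pi$ has pure dimension one.
Indeed, a two-dimensional component of a fibre would be $G_a$-stable, so its
equation $g$ would lie in $A$. But then $A/gA\to B/gB$ is injective, so that
component dominates a curve. For a closed point $y\in Y$, let $N(y)\ge0$ be the
number of irreducible components of $\pi^{-1}(y)$.

Fix a local slice $r$, and let $p_1,\dots,p_m$ be the prime factors of $p=Dr$.
Let $\Gamma_i\subset Y$ be the curve $p_i=0$, let $\tilde\Gamma_i$ be its
normalization, and put $\Gamma=\bigcup\Gamma_i$.
The derivation induced by $D$ on the domain $B/p_iB$ is nonzero.
The fraction field $L_i$ of its kernel is a finite extension of
$\Comp(\Gamma_i)$. Let $C_i$ be the normalization of $\Gamma_i$ in $L_i$.
By \ref{facts}(b) there is a finite set $\Sigma\subset Y$, containing the
singular points of $Y$ and of $\Gamma$, with the following property: if
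$\Gamma_i^\circ=\Gamma_i\setminus\Sigma$ and $C_i^\circ\subset C_i$ is its
inverse image, then $C_i^\circ\to\Gamma_i^\circ$ is \'etale and
\begin{equation}\label{eq:cyl}
\pi^{-1}(\Gamma_i^\circ)\cong C_i^\circ\times\aff^1
\quad\text{over $\Gamma_i^\circ$.}
\end{equation}
Write $C_i(y)$ and $\tilde\Gamma_i(y)$ for the sets of points lying over $y$,
and define
$$
\rho(y)=\sum_i\bigl(\#C_i(y)-\#\tilde\Gamma_i(y)\bigr)\ \ge0 .
$$
Observe that $N(y)=\rho(y)+1$ whenever $y\notin\Sigma$.
\end{notation}

\begin{lemma}\label{local}
Let $y\in Y$ be a closed point, let $\hat A$ be the completed local ring of $Y$
at $y$, and let $\hat B=\hat A\otimes_AB$. Then $N(y)\le\rho(y)+1$.
If equality holds, there exists $f\in\hat B$, of positive degree in $r$, such
that $\hat B/f\hat B$ is a finite $\hat A$-module.
\end{lemma}

\begin{proof}
We may assume that $N=N(y)\ge1$.
Since $A$ is excellent, $\hat A$ is a normal domain and $\hat B$ is regular.
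By flatness $\hat B\subseteq\hat B[1/p]=\hat A[1/p][r]$, so $\hat B$ is a
domain. The closed fibre of $\hat X=\Spec\hat B$ over $\hat A$ is
$\pi^{-1}(y)$. Call its components $\ell_1,\dots,\ell_N$.

For each $j$, choose a point $x_j\in\ell_j$ at which the reduced fibre is
smooth, and an element $g_j\in B$ which restricts to a local parameter of
$\ell_j$ at $x_j$. The divisor $g_j=0$ of $\hat X$ is quasi-finite over
$\hat A$ at $x_j$. As $\hat A$ is henselian, the spectrum $W_j$ of its local
ring at $x_j$ is a connected component of that divisor and is finite over
$\hat A$. Thus $W_1,\dots,W_N$ are regular prime divisors of $\hat X$, finite
and surjective over $\Spec\hat A$, and $W_j$ meets the closed fibre only at
$x_j$. In particular they are pairwise disjoint. We claim:
\begin{equation}\label{eq:rank}
\dim_\Rat\bigl(\Cl(\hat B)\otimes\Rat\bigr)\le\rho(y).
\end{equation}
The scheme $W_1$ is regular and local, hence factorial, so taking norms shows
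that $\Cl(\hat A)$ is a torsion group. Therefore $\Cl(\hat B[1/p])$ is torsion,
and $\Cl(\hat B)\otimes\Rat$ is spanned by the components of the divisor $p=0$.
None of them lies in the closed fibre, which has codimension two.
So each lies over a height one prime $\mathfrak q$ of $\hat A$ containing some
$p_i$. Such a prime corresponds to a point $z\in\tilde\Gamma_i(y)$, and its
residue field is the completion of $\Comp(\Gamma_i)$ at $z$.
By \eqref{eq:cyl}, the components over $\mathfrak q$ correspond to the points
of $C_i$ over $z$. Some multiple of $\mathfrak q$ is principal, which gives a
nontrivial relation among the components over $\mathfrak q$.
This proves \eqref{eq:rank}.

Next we claim:
\begin{equation}\label{eq:sign}
\textit{if $\textstyle\sum n_jW_j$ is principal,
then all $n_j\ge0$ or all $n_j\le0$.}
\end{equation}
Let $f$ be a rational function with divisor $\sum n_jW_j$, and suppose that
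both signs occur. The zeros and poles of $f$ are disjoint, so $f$ is a morphism
$\hat X\to\proj^1$.
Choose a local $\Comp$-homomorphism $\hat A\to\Comp[[\tau]]$ which does not
kill $p$. After this base change, the generic fibre of $\hat X$ is the affine
line over $\Comp((\tau))$ with coordinate $r$. Let $V$ be the normalization of
its closure, and let $\sum_\alpha m_\alpha F_\alpha$ be the closed fibre of
$V$. Each $F_\alpha$ maps finitely onto some $\ell_j$.
Regard $f$ as a morphism $V\to\proj^1$, and let $e_\alpha\ge0$ be the degree of
its restriction $F_\alpha\to\proj^1$.

Suppose that $c\in\proj^1(\Comp)$ and that $f$ is not identically $c$ on any
$F_\alpha$. Then the divisor $f^*(c)$ is quasi-finite and flat over
$\Comp[[\tau]]$. It is the disjoint union of a part contained in the generic
fibre and a finite part. The finite part has rank
$\sum_\alpha m_\alpha e_\alpha(c)$, where $e_\alpha(c)\le e_\alpha$ is the
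number of solutions of $f=c$ on the normalization of $F_\alpha$, counted with
multiplicities.

For $c=0$ and $c=\infty$ the whole divisor is finite, because the $W_j$ are.
Let $d_0$ and $d_\infty$ be the two ranks. They are positive, because the $W_j$
surject onto $\Spec\hat A$. No $F_\alpha$ meets both divisors, so
$$
d_0+d_\infty\le\textstyle\sum_\alpha m_\alpha e_\alpha .
$$
On the generic fibre, $f$ is a quotient of polynomials in $r$ of degrees $d_0$
and $d_\infty$. So $f=c$ has at most $\max(d_0,d_\infty)$ solutions there.
For general $c$ we have $e_\alpha(c)=e_\alpha$ for all $\alpha$, whence
$\sum m_\alpha e_\alpha\le\max(d_0,d_\infty)$.
This contradiction proves \eqref{eq:sign}.

By \eqref{eq:sign}, the map $(n_j)\mapsto\sum n_j$ is injective on the group of
relations among the classes of the $W_j$. So that group has rank at most one,
while by \eqref{eq:rank} its rank is at least $N-\rho(y)$.
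Hence $N\le\rho(y)+1$. In case of equality, some nonzero effective divisor
$\sum n_jW_j$ is principal, and its equation $f$ has the required properties.
\end{proof}

\begin{lemma}\label{global}
In the situation of \ref{not},
$$
\sum_{y\in\Sigma}\bigl(\rho(y)+1-N(y)\bigr)\le\dim\gr^W_4H^3(X).
$$
\end{lemma}

\begin{proof}
For a complex variety $Z$ put
$$
h^i(Z)=\dim\gr^W_4H^i(Z),\qquad
\chi_w(Z)=\sum_i(-1)^i\dim\gr^W_wH^i_c(Z).
$$
Each $\chi_w$ is additive for partitions into locally closed subsets.
We have $\chi_2(Z\times\aff^1)=\chi_0(Z)$ and $\chi_0(\text{point})=1$.
If $Z$ has pure dimension one, then $\chi_2(Z)$ is the number of its
irreducible components. If $Z$ is a smooth connected affine curve with $s$
places at infinity, then $\chi_0(Z)=1-s$.
In particular $\chi_0(C_i)\le\chi_0(\tilde\Gamma_i)$.

Let $Y'=Y\setminus\Sigma$, a smooth surface. The morphism $\pi$ is a trivial
$\aff^1$-bundle over $Y'\setminus\Gamma$, so \eqref{eq:cyl} gives
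\begin{equation}\label{eq:count}
\begin{split}
\chi_2(X)-\chi_0(Y')
&=\sum_i\bigl(\chi_0(C_i^\circ)-\chi_0(\Gamma_i^\circ)\bigr)
+\sum_{y\in\Sigma}N(y)\\
&\le\sum_{y\in\Sigma}\bigl(N(y)-\rho(y)\bigr).
\end{split}
\end{equation}
Since $X$ is a smooth affine threefold, Poincar\'e duality gives
$\chi_2(X)=h^2(X)-h^3(X)$. On $Y'$ it gives
$\chi_0(Y')=h^2(Y')-\dim\gr^W_0H^1_c(Y')$.
As $H^0_c(Y)=0$, the space $H^0(\Sigma)$ injects into $H^1_c(Y')$, and so
$\chi_0(Y')\le h^2(Y')-\#\Sigma$.
In view of \eqref{eq:count}, it remains to check that $h^2(Y')\le h^2(X)$.

The complement of $X'=\pi^{-1}(Y')$ in $X$ has codimension at least two, so
$H^2(X')=H^2(X)$. The composite
$$
H^2(Y')\to H^2(X')\to
H^2\bigl(\pi^{-1}(Y'\setminus\Gamma)\bigr)=H^2(Y'\setminus\Gamma)
$$
is the restriction map. Its kernel is spanned by the classes of the curves
$\Gamma_i^\circ$, and these vanish because the $\Gamma_i$ are principal.
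So $H^2(Y')\to H^2(X)$ is an injective morphism of mixed Hodge structures, and
the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
The filtration does not change when $D$ is divided by an element of $A$, so we
may assume that $D$ is irreducible and use \ref{not}.
By (P) and the two lemmas, $N(y)=\rho(y)+1$ for every closed point $y$ of $Y$.

Fix $y$, and let $f\in\hat B$ be given by Lemma~\ref{local}, with leading term
$ar^d$. By flatness, $\hat B_n=\hat A\otimes_AB_n$ consists of the elements of
$\hat B$ of degree at most $n$, and the associated graded ring of $\hat B$ is
$\hat A\otimes_A\gr_DB$. Choose $n_0$ such that $\hat B_{n_0}$ maps onto
$\hat B/f\hat B$. Comparing degrees, we get
$$
\hat B_n=\hat B_{n_0}+f\hat B_{n-d}\quad\text{for all $n\ge n_0$.}
$$
Each $G_n$ is a finite $A$-module, since $p^nG_n=D^n(B_n)\subseteq A$.
So $\hat A\otimes_A\gr_DB$ is a finite module over $\hat A[ar^d]$.
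As $\hat A$ is normal, it follows that
\begin{equation}\label{eq:int}
g^d/a^n\in\hat A\quad\text{for all $n\ge0$ and $g\in G_n$.}
\end{equation}

Define
$\delta_i=\sup\{-\ord_{p_i}(g)/n\mid n\ge1,\ 0\ne g\in G_n\}$;
this does not depend on $y$.
Let $\mathfrak q$ be a height one prime of $\hat A$.
If $p_i\in\mathfrak q$ then $\ord_{\mathfrak q}$ extends $\ord_{p_i}$, because
$\hat A/p_i\hat A$ is reduced. From \eqref{eq:int} and $a\in\hat AG_d$ we then
obtain $\ord_{\mathfrak q}(a)=-d\delta_i$.
If $p\notin\mathfrak q$, the same two facts give $\ord_{\mathfrak q}(a)=0$.

Letting $y$ vary, we see that every $\delta_i$ is rational.
Choose $M>0$ such that all $M\delta_i$ are integers, and put
$$
u=\prod_ip_i^{M\delta_i},\qquad U=r^M/u .
$$
At the point $y$, the element $a^Mu^d$ is a unit of $\hat A$, so
$U^d\in\hat A\otimes_A\gr_DB$. By faithful flatness, $U^d$ belongs to $\gr_DB$
over a Zariski neighborhood of $y$. Finitely many such neighborhoods cover $Y$.
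So, after replacing $M$ by a multiple, we have $U\in\gr_DB$.
Finally, if $g\in G_n$ then $(gr^n)^M=(g^Mu^n)U^n$, and $g^Mu^n\in A$ by the
definition of the $\delta_i$.
\end{proof}

\section{The leading part of a second derivation}

Let $B$ be an affine $\bk$-domain, let $D,E\in\lnd(B)$ be nonzero, and let $r$
be a local slice of $D$. Put $A=\ker D$.
Then $E$ extends to the ring $(\Frac A)[r]$, which is graded by the degree in
$r$. As $\Frac A$ is a finitely generated field over $\bk$, the derivation $E$
is a finite sum of homogeneous derivations. Let $\bar E$ be the nonzero summand
of highest degree, say $e$.

If $b\in B$ has leading term $\bar b$, then $\bar E\bar b$ is either zero or
the leading term of $Eb$. So $\bar E$ is a nonzero homogeneous locally
nilpotent derivation of $\gr_DB$, and it kills the leading terms of the
elements of $\ker E$. It is induced by the maps $E:B_n\to B_{n+e}$, and hence
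does not depend on the choice of $r$.

\begin{theorem}\label{complex}
Suppose that $B$ satisfies {\rm(P)}. Let $D\in\lnd(B)$ be irreducible with
kernel $A$, and let $0\ne E\in\lnd(B)$ satisfy $\ker E\neq A$.
Then there exist $t,x$ such that
$$
A\cap\ker\bar E=\Comp[t],\qquad A=\Comp[t,x],
$$
and the ideal $A\cap D(B)$ contains a nonzero element of degree at most one
in $x$.
\end{theorem}

We first need some information on surfaces.

\begin{lemma}\label{surface}
Let $K$ be a field of characteristic zero, $S$ a smooth affine UFD of dimension
$2$ over $K$, and $D\in\lnd(S)$ an irreducible derivation with kernel $K[x]$.
Choose $r\in S$ such that $p=Dr$ generates the ideal $K[x]\cap D(S)$.
\begin{enumerate}
\item[(a)] The form $dx\wedge dr/p$ generates $\bigwedge^2\Omega_{S/K}$.
\item[(b)] If $gr^n$ is the leading term of an element of $S$, then
$g^2p^n\in K[x]$.
\item[(c)] If $\deg p\le1$ then $S\in\Dan(K)$.
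\end{enumerate}
\end{lemma}

\begin{proof}
Since $S[1/p]=K[x,1/p][r]$, it is enough to verify (a) and (b) at each
irreducible factor $q\in K[x]$ of $p$. Such a $q$ is prime in $S$.
So the fibres of $x:\Spec S\to\aff^1_K$ over the roots of $q$ are geometrically
reduced, and $x$ is smooth at their general points.

(a) Contracting $dx\wedge dr/p$ with $D$ gives $-dx$.
Neither $D$ nor $dx$ vanishes at the generic point of the divisor $q=0$.
So the form has neither a zero nor a pole along this divisor.

(b) The residue of $r$ in $S/qS$ is killed by the nonzero derivation induced by
$D$, so it is algebraic over the field $K[x]/(q)$.
It does not lie in that field. Otherwise $r-h\in qS$ for some $h\in K[x]$, and
$D((r-h)/q)=p/q$, contrary to the choice of $p$.

Let $a\in\bar K$ be a root of $q$. By the above, $r$ takes at least two values
on the components of the geometric fibre $x=a$. Taking formal sections through
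general points of two such components, we get $K[x]$-homomorphisms
$\sigma_1,\sigma_2:S\to\bar K[[x-a]]$ for which $r_1-r_2$ is a unit, where
$r_i=\sigma_i(r)$.

Extend the $(x-a)$-adic valuation $v$ to an algebraic closure of
$\bar K((x-a))$, and factor the given element of $S$ there as
$b=g\prod_{j=1}^n(r-\zeta_j)$. Applying $\sigma_i$ to $\exp(sD)b\in S[s]$ shows
that the polynomial $g\prod_j(ps+r_i-\zeta_j)$ in $s$ has integral
coefficients. By Gauss's lemma,
$$
v(g)+\sum_{j=1}^n\min\bigl(v(p),\,v(r_i-\zeta_j)\bigr)\ge0\qquad(i=1,2).
$$
For each $j$, at least one of $v(r_1-\zeta_j)$ and $v(r_2-\zeta_j)$ is $\le0$.
Adding the two inequalities therefore gives $2v(g)+nv(p)\ge0$.

(c) If $p$ is constant then $S=K^{[2]}\in\Dan(K)$.
Otherwise we may assume that $p=x$. Let $\phi$ be the minimal polynomial over
$K$ of the residue of $r$ in $S/xS$, and put $y=\phi(r)/x\in S$.
The subring $S_0=K[x,y,r]$ is isomorphic to $K[X,Y,Z]/(XY-\phi(Z))$.
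As $Dy=\phi'(r)$ is nonzero in $S/xS$, the residue of $y$ is transcendental
over $K$. So the map $S_0/xS_0=(K[Z]/(\phi))[Y]\to S/xS$ is injective.
Since $S_0[1/x]=S[1/x]$, it follows that $S_0=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
Let $G=\gr_DB$, and let $U$ and $M$ be given by Theorem~\ref{graded}.
The rings $A$ and $\ker E$ are distinct, of transcendence degree two, and
algebraically closed in $B$. So some element of $\ker E$ lies outside $A$.
The $M$-th power of its leading term is $aU^n$, with $0\ne a\in A$ and $n>0$.
As $\ker\bar E$ is factorially closed in $G$, we get
\begin{equation}\label{eq:EU}
\bar EU=0 .
\end{equation}
The graded ring $\ker\bar E$ has transcendence degree two, so it contains a
homogeneous element algebraically independent of $U$.
Taking its $M$-th power in the same way, we find a nonconstant element of
$R=A\cap\ker\bar E$. On the other hand $\bar E$ does not vanish on $A$, because
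$G$ is algebraic over $A[U]$. So $R$ has transcendence degree one.
It is factorially closed in $B$, hence a UFD with constant units, and it is
affine by \ref{facts}(d). Consequently $R=\Comp[t]$ for some $t$.

Put $K=\Comp(t)$, $A_K=K\otimes_RA$ and $S=K\otimes_RB$.
As $R$ is algebraically closed in $A$, the smooth curve $\Spec A_K$ is
geometrically integral over $K$. By \ref{facts}(b) applied to $\bar E$, the
ring $A_K$ is contained in a polynomial ring $L^{[1]}$, where
$L=\Frac(\ker\bar E)$, and it is not contained in $L$.
So our curve is dominated by the affine line over $L$. It is therefore a form
of $\aff^1$, and in characteristic zero this gives $A_K=K[x]$.

We may choose $x$ such that $A=\Comp[t,x]$. To see this, fix a nonzero
derivation $\partial$ of $A$ which is a multiple of $\partial/\partial x$ by an
element of $K$. Among all $x\in A$ with $A_K=K[x]$, take one for which
$\partial x\in\Comp[t]$ has least degree. For $\lambda\in\Comp$, the element
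$t-\lambda$ is prime in $A$. By minimality, $x$ is not congruent to a constant
modulo $t-\lambda$. So $\Comp[t,x]/(t-\lambda)\to A/(t-\lambda)$ is injective
for every $\lambda$, and it follows that $A=\Comp[t,x]$.

The derivation $D$ remains irreducible on the UFD $S$, so Lemma~\ref{surface}
applies. Choose $r$ and $p$ as in that lemma. Multiplying by an element of
$\Comp[t]$, we may assume that $r\in B$. We must show that $\deg_xp\le1$.
Use this $r$ to view $G$ as a subring of $K(x)[r]$, and write $U=r^M/u$ with
$u\in K(x)$. By Lemma~\ref{surface}(b), $p^M/u^2\in K[x]$, so
\begin{equation}\label{eq:half}
\frac{\deg_xu}{M}\le\frac{\deg_xp}{2}.
\end{equation}

Since $B$ is a smooth UFD, the module $\bigwedge^3\Omega_{B/\Comp}$ has a
generator $\omega$. The automorphism $\exp(sE)$ multiplies $\omega$ by a unit
of $B[s]$ which equals $1$ at $s=0$, so $E$ preserves $\omega$.
By Lemma~\ref{surface}(a), $\omega=dt\wedge dx\wedge dr/(cp)$ for some
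$c\in S^*=K^*$. The invariance of $\omega$ therefore reads
$$
\frac{\partial(Et)}{\partial t}+\frac{\partial(Ex)}{\partial x}
+\frac{\partial(Er)}{\partial r}=\frac{E(cp)}{cp}.
$$
Take the terms of degree $e$ in $r$. Because $\bar Et=0$, we obtain
\begin{equation}\label{eq:div}
\frac{\partial(\bar Ex)}{\partial x}+\frac{\partial(\bar Er)}{\partial r}
=\frac{p'}{p}\,\bar Ex,
\end{equation}
where a prime denotes $\partial/\partial x$.
Write $\bar Ex=hr^e$ with $0\ne h\in K(x)$. By \eqref{eq:EU},
$\bar Er=hu'r^{e+1}/(Mu)$. Now \eqref{eq:div} becomes
$$
\frac{h'}{h}+\frac{e+1}{M}\cdot\frac{u'}{u}=\frac{p'}{p}.
$$
Hence $h^Mu^{e+1}=\gamma p^M$ for some $\gamma\in K^*$, that is,
\begin{equation}\label{eq:key}
(r\,\bar Ex)^M=\gamma\,p^M\,U^{e+1}.
\end{equation}

Let $\nu$ be the degree function $\deg_{\bar E}$, extended to $\Frac G$.
It vanishes on $K^*$ and on $U$. Put $n=\nu(x)\ge1$.
Then $\nu(g)=n\deg_xg$ for $g\in K(x)^*$, and so
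$$
\nu(\bar Ex)=n-1,\qquad\nu(p)=n\deg_xp,\qquad\nu(r)=\frac{n\deg_xu}{M}.
$$
Applying $\nu$ to \eqref{eq:key} and using \eqref{eq:half}, we conclude that
$$
\frac{\deg_xp}{2}\ \le\ \deg_xp-\frac{\deg_xu}{M}\ =\ 1-\frac1n\ <\ 1 .
$$
Thus $\deg_xp\le1$.
\end{proof}

\section{Base extension and consequences}

Let $B=\bk\otimes_{\bk_0}B_0\in\Pure(\bk)$. The embedding of $\bk_0$ in $\Comp$
extends to every finitely generated extension of $\bk_0$.
So we may enlarge $\bk_0$, without changing $B_\Comp=\Comp\otimes_{\bk_0}B_0$,
until any given finite set of data is defined over it.
The algebra $B$ is smooth and geometrically integral, with $B^*=\bk^*$.
It is also a UFD. Indeed, a line bundle defined over $\bk_0$ becomes trivial
over $\Comp$, hence over a finite Galois extension of $\bk_0$.
Units remain constant under field extension, so the bundle is trivial by
Hilbert's Theorem~90.

\begin{proof}[Proof of Theorem~\ref{main}]
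Assume (a). Choose an irreducible $D\in\lnd(B)$ with kernel $A$, and
$E\in\lnd(B)$ which does not vanish on $A$.
We may assume that both are defined over $\bk_0$.
Let $A_0$ be the kernel of $D$ in $B_0$.
The zero locus of $D$ has codimension at least two, so $D$ is irreducible on
$B_\Comp$, and Theorem~\ref{complex} applies there.
The formation of $A_0$, $A_0\cap\ker\bar E$ and $A_0\cap D(B_0)$ commutes with
extension of the base field.

It follows that $A_0\cap\ker\bar E$ is a form of the polynomial ring in one
variable, so it equals $\bk_0[t]$ for some $t$.
The morphism $\Spec A_0\to\Spec\bk_0[t]$ becomes a trivial $\aff^1$-bundle over
$\Comp$. So it is flat and all its fibres are affine lines, and \cite{KM} gives
$A_0=\bk_0[t,x]$ for some $x$. The degree in $x$ does not depend on the choice
of such an $x$. The ideal $A_0\cap D(B_0)$ contains a nonzero element of degree
at most one in $x$, because its extension to $\Comp$ does. This proves (c).

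Assume (c). By \ref{facts}(c) we may take $D$ irreducible, since this replaces
$Dr$ by one of its factors. Then Lemma~\ref{surface}(c), applied to
$S=\bk(t)\otimes_{\bk[t]}B$, gives (b).

Assume (b). The ring $S=\bk(t)\otimes_{\bk[t]}B$ satisfies $\ML(S)=\bk(t)$,
like every member of $\Dan(\bk(t))$ \cite[2.3]{Dai04}.
Every element of $\lnd(S)$ maps $B$ into itself after multiplication by a
suitable nonzero element of $\bk[t]$. Moreover $B\cap\bk(t)=\bk[t]$, because
$B^*=\bk^*$. Therefore
\begin{equation}\label{eq:ML}
\bigcap\ \{A'\in\klnd(B)\mid t\in A'\}=\bk[t],
\end{equation}
and (a) follows.
\end{proof}

For $B\in\Pure(\bk)$, let $\mathcal T(B)$ be the set of subalgebras $\bk[t]$ of
$B$, with $t\notin\bk$, such that $\bk(t)\otimes_{\bk[t]}B\in\Dan(\bk(t))$.

\begin{corollary}\label{cor:ML}
Let $B\in\Pure(\bk)$.
\begin{enumerate}
\item[(a)] If $\mathcal T(B)$ is empty, then $\klnd(B)$ has at most one
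element.
\item[(b)] If $\mathcal T(B)=\{\bk[t]\}$, then $\ML(B)=\bk[t]$.
\item[(c)] If $\mathcal T(B)$ has at least two elements, then $\ML(B)=\bk$.
\end{enumerate}
In particular, $\ML(B)=\bk$ if and only if $\mathcal T(B)$ has at least two
elements.
\end{corollary}

\begin{proof}
If $\klnd(B)$ has two elements then, by Theorem~\ref{main}, each of its members
contains a member of $\mathcal T(B)$. Together with \eqref{eq:ML}, this gives
(a) and (b). By \eqref{eq:ML}, the members of $\mathcal T(B)$ contain $\ML(B)$
and are algebraically closed in $B$. Two distinct ones therefore intersect in
$\bk$, which gives (c).
\end{proof}

\begin{corollary}\label{cor:LSC}
Let $B\in\Pure(\bk)$, and suppose that $\klnd(B)$ has more than one element.
Then from every $A\in\klnd(B)$ one can obtain a different kernel by a local
slice construction, in the sense of \cite[3.3]{Dai04}.
\end{corollary}

\begin{proof}
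By Theorem~\ref{main} and \eqref{eq:ML}, there exists $A'\in\klnd(B)$ with
$A'\ne A$ and $A\cap A'\ne\bk$. Then $B$ has transcendence degree two over
$A\cap A'$. As $B$ is a smooth geometrically integral UFD, \cite[4.4(b)]{Dai08}
provides a finite sequence of local slice constructions from $A$ to $A'$.
\end{proof}

For the polynomial ring, condition (a) of Theorem~\ref{main} always holds.
So we have:

\begin{corollary}\label{cor:k3}
Let $D$ be an irreducible locally nilpotent derivation of $B=\bk^{[3]}$.
There exist $t,x,r\in B$ such that $\ker D=\bk[t,x]$,
$$
0\ne Dr=a(t)\,x+b(t)\quad\text{with $a,b\in\bk[t]$,}
$$
and $\bk(t)\otimes_{\bk[t]}B\cong\bk(t)[X,Y,Z]/(XY-\phi(Z))$ for some
nonconstant $\phi\in\bk(t)[Z]$.
\end{corollary}

The theorem can also be used to exclude derivations.

\begin{example}
Consider a Koras--Russell threefold of the second kind,
$$
B=\Comp[u,v,w,y]/\bigl((u^d+v^a)^l\,y+u+w^b\bigr),
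$$
where $a,b,d\ge2$, $l\ge1$ and $\gcd(a,bd)=1$. It is smooth and contractible.
The derivation $(u^d+v^a)^l\partial_w-bw^{b-1}\partial_y$ has kernel
$A=\Comp[u,v]$. Over a general point of the cuspidal curve $u^d+v^a=0$, the
fibre of $\Spec B\to\Spec A$ has $b$ components.
So $u^d+v^a$ divides $Dr$, for every $D\in\lnd(B)$ with kernel $A$ and every
local slice $r$. But the irreducible factors of a polynomial $a(t)x+b(t)$
define smooth curves. Thus \ref{main}(c) fails and $\ML(B)=\Comp[u,v]$.
This recovers a result of \cite{KML}.
\end{example}

Finally, the cohomological condition in (P) cannot be omitted.

\begin{example}\label{ex:SL2}
Let $X=\mathrm{SL}_2(\Comp)/I$, where $I$ is the binary icosahedral group.
This is a smooth affine threefold with constant units, and it is factorial
because $I$ is perfect. Its Makar-Limanov invariant is trivial, because
$\mathrm{SL}_2(\Comp)$ is generated by its unipotent subgroups.
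The quotient of $X$ by such a subgroup is the singular surface $\Comp^2/I$.
So \ref{main}(a) holds and \ref{main}(c) fails.
Condition \ref{main}(b) fails as well. It would make the generic fibre of $t$
on $\Comp^2/I$ an affine line, and the argument in the proof of \ref{complex}
would then show that $\Comp^2/I$ is a plane.
Here $H^3(X)=\Rat(-2)$ has weight~$4$.
\end{example}

\end{document}
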